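# Positive Order Parameter for Phase Turbulence in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximal conserved phase gradient $\nu_M$ of the complex Ginzburg-Landau equation is proved to be positive, for infinite time and uniformly in the system size, in a strip above the Benjamin-Feir line. The proof constructs defect-free travelling waves that are stable on arbitrarily long rings and on the infinite line, with a stability radius independent of the length. Near the line $\nu_M\ge{\rm const}\sqrt{c_1c_3-1}$. For small $c_3$ and large $c_1$ the lower bound approaches $1/\sqrt2$, which is the exact limiting threshold for these waves. The argument rests on a Hill determinant for the Kuramoto-Sivashinsky equation and needs no computer.

---

Whether an extended oscillatory medium can remain free of defects when all its plane waves are unstable is an old question in the theory of spatiotemporal chaos [1]. The standard model is the complex Ginzburg-Landau equation (CGLE)

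$$A_t=(1+ic_1)A_{xx}+A-(1-ic_3)|A|^2A,\qquad c_1,c_3>0. \tag{1}$$

On a ring of length $L$, the average phase gradient $\nu$ is $2\pi/L$ times the winding number of $A$. It can change only at a defect, that is, at a zero of $A$. Above the Benjamin-Feir line (BFL) $c_1c_3=1$, every plane wave is unstable on long rings. Yet the simulations of Torcini [2] and of Montagne *et al.* [3] showed that $\nu$ is conserved up to a threshold $\nu_M$. Torcini proposed its limit for $L,t\to\infty$ as an order parameter, positive in the phase-turbulent regime and zero in the defect-turbulent one.

To my knowledge, the evidence for $\nu_M>0$ in this limit has remained numerical. The closest work is that of Brusch, Torcini and Bär [4], who computed modulated amplitude waves and their spectra. They found stable waves for sufficiently large $\nu$, and concluded that those with $\nu=0$ are always unstable in large systems. Rigorous results restrict the length. Lan *et al.* [5] proved stability near onset in a finite box. Van Baalen [6] excluded defects for small even perturbations of the uniform oscillation, when $c_1^2<1/2$ and $(c_1c_3-1)^{1/2}\lesssim L^{-32/37}$.

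In this Letter I prove that $\nu_M>0$ with no upper limit on $L$. Call $\nu$ *conserved* if there are $r_0,m>0$ with the following property. Every sufficiently long ring carries a state of winding number $\lfloor\nu L/2\pi\rfloor$ such that all solutions starting within $H^1$-distance $r_0$ of it satisfy $|A|\ge m$ for ever. Let $\nu_M$ be the supremum of the conserved $|\nu|$. This definition asks for a robust state, whereas the protocol of [2] samples noisy plane waves. Put

$$\epsilon=c_1c_3-1,\qquad \gamma=c_3-1/c_1,\qquad C=1+c_3^2,\qquad\sigma=c_1+c_3 .$$

**Theorem.** *Fix $\bar c>0$ and $0<\nu_0<1/\sqrt2$. There is $\gamma_0>0$ such that, whenever*

$$c_3\le\bar c,\qquad0<\gamma<\gamma_0,\qquad|\nu|<\min(\nu_0,\sqrt{\gamma_0\epsilon}),\qquad|\mu-\tfrac32|<\gamma_0,$$

*Eq. (1) has a solution*

$$A_*=\sqrt{1-\nu^2}\;U(x-vt)\,e^{i(\nu x+\omega t)}, \tag{2}$$

*where $U=1+O(\gamma)$ has nonconstant modulus and period $2\pi[\mu Cc_1/(2\gamma(1-\nu^2))]^{1/2}$. On the line, and on every ring on which $A_*$ fits, $\|A(0)-A_*(0)\|_{H^1}<r_0$ implies*

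$$\sup_{t\ge0}\|A(t)-A_*(t)\|_{H^1}\le K_0\|A(0)-A_*(0)\|_{H^1}, \tag{3}$$

*with $r_0,K_0>0$ independent of $L$. On the line, $A-A_*\to0$ uniformly as $t\to\infty$. Moreover,*

$$\nu_M\ge\min\left(\nu_0,\sqrt{\gamma_0(c_1c_3-1)}\right). \tag{4}$$

The width $\gamma_0$ does not depend on $c_1$, so (4) gives

$$\liminf_{c_3\to0}\;\liminf_{c_1\to\infty}\;\nu_M\ge1/\sqrt2. \tag{5}$$

The value $\nu=0$ is included. The conclusion of [4] about such waves therefore fails near the BFL.

The proof first finds a stable cellular solution of the Kuramoto-Sivashinsky equation (KSE), then transfers it to the CGLE, and finally establishes (3). Let $\xi\in[-\frac12,\frac12]$ be the Floquet exponent, so that a perturbation is multiplied by $e^{2\pi i\xi}$ over one period. In the spirit of [7,8], I call a wave *diffusively stable* if:

(i) the only eigenvalue with nonnegative real part is $0$ at $\xi=0$, and it is algebraically double, with the phase shift and the translation as eigenfunctions;

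(ii) the two branches through it are $ia_\pm\xi-D_\pm\xi^2+O(\xi^3)$, with real $a_+\neq a_-$ and $D_\pm>0$.

I begin with the KSE, written as

$$\phi_T=-\mu\phi_{XX}-\phi_{XXXX}-\tfrac12\phi_X^2,\qquad\mu=\tfrac32 . \tag{6}$$

Period $2\pi$ corresponds to wavenumber $\sqrt{2/3}$ in the usual units, inside the stable band found numerically in [9,8]. A computer-assisted stability proof exists in the limit of strong added dispersion [10]. Diffusive stability for the generalized KSE is also the subject of the recent preprint [11]. I use neither work, and I claim no priority for the KSE statement itself.

The cell is enclosed by bounding a few Fourier modes and a tail, as in [12]. The gradient $\phi_X=u=2\sum_{n\ge1}b_n\sin nX$ is stationary if

$$n(n^2-\tfrac32)b_n=\sum_{j\ge1}b_jb_{j+n}-\frac12\sum_{j=1}^{n-1}b_jb_{n-j}. \tag{7}$$

Read (7) as a fixed-point equation for $b_n$ when $n\ge3$. Rewrite the cases $n=2$ and $n=1$ as

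$$b_1=\Big(2\sum_{j\ge1}b_jb_{j+2}-10b_2\Big)^{1/2},\qquad b_2=-\frac12-\frac1{b_1}\sum_{j\ge2}b_jb_{j+1}.$$

This defines a continuous compact map on the closed convex subset of $\ell^1$ given by

$$b_1=2.26\pm0.01,\quad b_2=-0.489\pm0.001,\quad b_3=0.049\pm0.001,\quad\sum_{n\ge4}|b_n|\le0.005. \tag{8}$$

The first three components of the image lie in $[2.256,2.266]$, $[-0.4899,-0.4889]$ and $[0.0482,0.05]$. Since $\|b\|_{\ell^1}\le2.815$, its tail has norm at most

$$\tfrac1{58}\left(b_1b_3+\tfrac12b_2^2+|b_2|b_3+\tfrac12b_3^2+2\cdot2.815\cdot0.005\right)<0.005 .$$

Schauder's theorem gives a solution in (8), with the improved bound $|b_1-2.26|\le0.006$. It is smooth by (7).

The linearization is $Mh=-h''''-\mu h''-uh'$. In the basis $e^{ipX}$, $p\in\mathbb Z+\xi$, the matrix of $-M$ is

$$N_{pp'}=d_p\delta_{pp'}+p'b_{p-p'},\qquad d_p=p^4-\tfrac32p^2,\qquad b_{-n}=-b_n .$$

Following Hill's method [13], define

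$$\Delta(\Lambda,\xi)=s^2\det\left[(\Lambda\delta_{pp'}+N_{pp'})/p'^4\right],\qquad s=\sin^2\pi\xi .$$

The matrix differs from the identity by absolutely summable entries. Thus the determinant is the limit of its finite sections, and the zeros of $\Delta(\cdot,\xi)$ are the eigenvalues of $M$, with algebraic multiplicity.

As a function of $\xi$ the determinant is even, 1-periodic and meromorphic. Its only poles are at the integers, of order at most four, and it tends to 1 as $|{\rm Im}\,\xi|\to\infty$. By Liouville's theorem, $\Delta$ is a monic quadratic polynomial in $s$. Writing $\Delta(\Lambda,0)=\Lambda^2G(\Lambda)$ and $\Delta(\Lambda,\frac12)=H(\Lambda)$, one obtains

$$\Delta(\Lambda,\xi)=(1-s)\Lambda^2G(\Lambda)+s\,[H(\Lambda)-1+s]. \tag{9}$$

The periodic and antiperiodic spectra therefore determine the spectrum for every $\xi$.

To locate these two spectra, note that at $\xi=0$ the mode $p=0$ just contributes a factor $\pi^4\Lambda$. The remaining problems split into even and odd parts, giving four matrices

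$$N_{ij}=d_{p_i}\delta_{ij}+p_jK_{ij},\qquad K_{ij}=b_{i-j}\mp b_{p_i+p_j},\qquad i,j\ge1 .$$

Here $p_j=j-\frac12$ or $p_j=j$, and the upper sign is the even case. Truncate one of them at any large size, and let $N^{ab}$ be its blocks for the splitting $i\le3$, $i\ge4$. If $Y$ solves

$$N^{21}+N^{22}Y=YS,\qquad S=N^{11}+N^{12}Y, \tag{10}$$

then the spectrum consists of those of the $3\times3$ matrix $S$ and of $N^{22}-YN^{12}$.

I seek $Y$ in the set $\sum_{i\ge4}p_i|Y_{ij}|\le z_j$, with $z=(0.0025,\,0.038,\,0.31)$. For $j\le3$, (8) gives

$$\max_{i\ge4}|K_{ji}|\le m_j,\qquad\sum_{i\ge4}|K_{ij}|\le k_j,$$

where $(m_j)=(0.055,0.495,2.275)$ and $(k_j)=(0.06,0.55,2.82)$. For $j\ge4$ the last sum is at most $5.64$. In particular $|(N^{12}Y)_{ij}|\le m_iz_j$.

Let $S^0$ be $N^{11}$ evaluated at the centre of (8), with zero tail (Table I). Adding the uncertainties of the $b_n$ gives, entry by entry, $|S-S^0|\le E$ for $\xi=\frac12$ and $|S-S^0|\le2E$ for $\xi=0$, where

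$$E=10^{-3}\begin{pmatrix}4&13&23\\5&21&181\\7&103&720\end{pmatrix}. \tag{11}$$

Now solve (10) for the term $d_{p_i}Y_{ij}$. The resulting map produces weighted column sums at most

$$\frac{p_4}{d_{p_4}}(p_jk_j+5.64z_j)+\frac1{d_{p_4}}\sum_{l\le3}z_l|S_{lj}| .$$

In all four cases these are below $(0.0024,\,0.037,\,0.308)$, so Brouwer's theorem provides $Y$.

The column Gershgorin discs of $N^{22}-YN^{12}$ lie in $|\alpha-d_p|\le6p$, because $5.64+\sum_lm_lz_l/p_4<6$. For $p=\frac72,4,\frac92,\dots$ these discs are disjoint, so each contains one real eigenvalue of the corresponding matrix. All bounds are independent of the truncation. They pass to the infinite determinants along a subsequence, by dominated convergence of the products.

It remains to factor $\det(\Lambda+S)=\Lambda^3+t_1\Lambda^2+t_2\Lambda+t_3$. Table II lists the bounds that follow from Table I and (11). For $t_3$ one first eliminates the third row and column. In the only delicate case, $\xi=\frac12$ even, the Schur complement lies in

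$$\begin{pmatrix}-[1.427,1.438]&-[2.759,2.805]\\ [1.313,1.333]&[2.184,2.339]\end{pmatrix},$$

and its determinant is in $[0.259,0.623]$. In the case $\xi=0$ odd, $t_3=0$ because $Mu=0$.

For $\xi=0$, evaluate the cubics at $-\Lambda=0.9,\,2,\,8,\,20,\,40,\,80$. The signs show that the even matrix has eigenvalues $\beta_1\in(0.9,2)$, $\beta_2\in(8,20)$ and $\beta_3\in(40,80)$. The odd one has $0$, $\beta_2'\in(8,20)$ and $\beta_3'\in(40,80)$.

For $\xi=\frac12$, each cubic changes sign between $-\Lambda=25$ and $33$. It therefore equals $(\Lambda+\alpha)(\Lambda^2+\tau\Lambda+\delta)$, with $25<\alpha<33$, $\delta=t_3/\alpha$ and $\tau=(t_2-\delta)/\alpha$. With indices 1 for even and 2 for odd, these numbers are positive and satisfy

$$\delta_1<1,\quad\tau_1<\tfrac32,\quad\delta_1/\tau_1<0.9;\qquad\delta_2>4,\quad\tau_2<16,\quad\delta_2/\tau_2<4. \tag{12}$$

Setting $Q_i=1+(\tau_i\Lambda+\Lambda^2)/\delta_i$, one arrives at

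$$H=H(0)\,Q_1Q_2\prod_{j\ge3}\Big(1+\frac\Lambda{\alpha_j}\Big)\Big(1+\frac\Lambda{\alpha'_j}\Big),\qquad G=G(0)\Big(1+\frac\Lambda{\beta_1}\Big)\prod_{j\ge2}\Big(1+\frac\Lambda{\beta_j}\Big)\Big(1+\frac\Lambda{\beta'_j}\Big).$$

Here $8<\beta_2<\alpha_3<\beta_3<\alpha_4<\cdots$, and likewise with primes. The enclosures also give $\sum_j(1/\alpha_j+1/\alpha_j')<\frac14$ and $G(0)>0$. Over the half-integers $p\ge\frac72$,

$$\prod\left(1-\tfrac32p^{-2}-6p^{-3}\right)>0.737\cdot0.86\cdot0.914\cdot\tfrac23>0.38,$$

where the factors with $p>6$ are estimated by an integral. Hence

$$H(0)>7.5\cdot158\cdot(8/15)^8\cdot0.38^2>1. \tag{13}$$

These facts exclude imaginary eigenvalues for $0<s<1$. The value $\Lambda=0$ is ruled out by (9) and (13). If $\Lambda=iy$ with $y>0$ were an eigenvalue, (9) would give

$$H(iy)=a+a'G(iy),\qquad 0<a<1,\quad a'>0. \tag{14}$$

Let $\theta_H,\theta_G$ be the continuous arguments of $H(iy),G(iy)$ that vanish at $y=0$. Since $\cot\arg Q_i(iy)=\delta_i/(\tau_iy)-y/\tau_i$, (12) implies

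$$\arg Q_1>\arctan(y/\beta_1),\qquad\arg Q_2>2\arctan(y/8).$$

Together with the interlacing of the $\alpha_j$ and $\beta_j$, this yields

$$0<\arg Q_1-\arctan(y/\beta_1)<\theta_H-\theta_G<2\pi-\arctan(y/\beta_1). \tag{15}$$

For $y\le2$ one has $\theta_G<\pi/2+1<\pi$ and $\theta_H<3\pi/2+1/2<2\pi$. The right side of (14) has its argument in $[0,\theta_G]$ and the left side in $(\theta_G,2\pi)$, a contradiction.

For $y\ge2$, (12) gives $\arg Q_1\ge3\pi/4$, $|Q_1|\ge3$ and $|Q_2|\ge\frac12$. By (15), $H(iy)$ makes an angle of at least $\pi/4$ with the ray through $G(iy)$. Its distance from that ray exceeds $3/(2\sqrt2)>1$, again contradicting (14).

The eigenvalues with ${\rm Re}\,\Lambda\ge0$ are bounded uniformly in $\xi$ and move continuously. There are none at $\xi=\frac12$, hence none for any $\xi\ne0$. At $\xi=0$ there is only the double zero, with eigenfunctions $1$ and $u$. Near it, (9) gives

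$$\Lambda_\pm=\pm ic\,\xi-\frac{c^2}2\left[\frac{H'(0)}{H(0)-1}-\frac{G'(0)}{G(0)}\right]\xi^2+O(\xi^3),\qquad c^2=\pi^2\frac{H(0)-1}{G(0)}>0. \tag{16}$$

The bracket is positive, since (12) and the interlacing give $H'(0)/H(0)>G'(0)/G(0)>0$. The cell is therefore diffusively stable.

I now transfer this result to the CGLE. The point needing care is uniformity as $c_1\to\infty$. Put $A=\sqrt{1-\nu^2}\,B\,e^{i(\nu x+\Omega_0t)}$ with $\Omega_0=c_3-\sigma\nu^2$, and take $\sqrt{1-\nu^2}\,x$ and $(1-\nu^2)t$ as new variables. Then

$$B_t=(1+ic_1)(B_{xx}+2iqB_x)-(1-ic_3)(|B|^2-1)B,\qquad q=\frac\nu{\sqrt{1-\nu^2}}, \tag{17}$$

and $|\nu|\le\nu_0$ means $|q|\le q_0<1$. Write $B=\exp[i\psi+(1-ic_3)r]$ and $\mathcal D=c_1\partial_x^2+2q\partial_x$. In the frame moving with velocity $2q\sigma$, Eq. (17) is exactly

$$\begin{aligned}\psi_t&=-\epsilon\psi_{xx}+C\mathcal Dr-\sigma\psi_x^2+2C\psi_xr_x+C(c_1-c_3)r_x^2,\\ r_t&=1-e^{2r}-\mathcal D\psi+(2+\epsilon)r_{xx}+4qc_3r_x-\psi_x^2-2(c_1-c_3)\psi_xr_x+(1-c_3^2+2c_1c_3)r_x^2 .\end{aligned}$$

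Set $X=\kappa x$, $T=\eta t$, $\psi=P\phi$ and $r=\rho R$, where

$$\kappa^2=\frac{2\gamma}{\mu Cc_1},\qquad\eta=\frac{2\gamma^2}{\mu^2C},\qquad P=\frac\epsilon{2\mu\sigma},\qquad\rho=\frac{c_1\kappa^2P}2,\qquad\hat q=\frac{2q}{c_1\kappa}.$$

Since $c_3\le\bar c$ and $c_1>1/\bar c$, one has $P=O(\gamma)$ and $\rho=O(\gamma^2)$ uniformly. Also $\hat q^2=2\mu Cq^2/\epsilon$. The system becomes

$$\begin{aligned}\phi_T&=-\mu\phi_{XX}+R_{XX}-\tfrac12\phi_X^2+\hat qR_X+O(\gamma)[\phi_XR_X,R_X^2],\\ \tfrac\eta2R_T&=-\frac{e^{2\rho R}-1}{2\rho}-\phi_{XX}-\hat q\phi_X+O(\sqrt\gamma)R_X+O(\gamma)[R_{XX},\phi_X^2,\phi_XR_X,R_X^2].\end{aligned} \tag{18}$$

A bracket denotes a linear combination with constant coefficients of the indicated size. When the small coefficients vanish, $R=-\phi_{XX}$ and (6) is recovered.

Look for solutions $\phi(X-\hat vT)+\hat\omega T$, $R(X-\hat vT)$ with $2\pi$-periodic profiles. The matrix of the second derivatives in (18) is invertible in the limit, so this is a regular perturbation problem from $H^2$ to $L^2$. At the cell, eliminating the variation of $R$ reduces its linearization to $(h,\hat v,\hat\omega)\mapsto Mh+\hat vu-\hat\omega$. This is invertible on $h\perp1,u$, because the zero eigenvalue is semisimple. The implicit function theorem gives the waves (2), smoothly in $(\nu,\mu)$, with $\hat v\to0$ and with profiles converging smoothly to the cell.

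To prove their diffusive stability, it suffices to do so eventually along any sequence with $\gamma\to0$, $\nu^2/\epsilon\to0$ and $\mu\to\frac32$. Let $\lambda=\eta\Lambda$ be eigenvalues with ${\rm Re}\,\lambda\ge0$ along such a sequence.

First, $\lambda\to0$. In the frame of the wave, the linearization of (17) is $\mathcal L=\mathcal L_0+O(\gamma)$, where the error is a multiplication operator and

$$\mathcal L_0V=(1+ic_1)(V_{xx}+2iqV_x)+vV_x-2(1-ic_3){\rm Re}\,V,\qquad v=2q\sigma+\eta\hat v/\kappa .$$

In the variables $(V,\bar V)$, the symbol of $\mathcal L_0$ has off-diagonal entries $-(1\mp ic_3)$ and diagonal entries

$$s_\pm(k)=-(k^2\pm2qk+1)\mp i(c_1k^2-c_3)+i(v-2c_1q)k. \tag{19}$$

Both numbers $|\lambda-s_\pm|$ are at least $1-q_0^2$, and the larger is at least $c_1k^2-c_3$. The resolvent of the symbol is thus uniformly bounded once $c_1k^2$ exceeds a fixed constant.

For bounded $c_1k^2$, use the variables $(\psi,r)$. Since $\epsilon/c_1\to0$, $q^2/c_1\to0$ and $\eta/(\kappa\sqrt{c_1})\to0$, the symbol differs by $o(1)$ from

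$$\begin{pmatrix}0&-Cc_1k^2\\c_1k^2&-2-2k^2\end{pmatrix}.$$

These matrices form a bounded family with trace at most $-2$ and nonnegative determinant. Neither they nor their limits have a nonzero eigenvalue with ${\rm Re}\,\lambda\ge0$. Hence, for each $\lambda_0>0$, $(\lambda-\mathcal L_0)^{-1}$ is eventually uniformly bounded on ${\rm Re}\,\lambda\ge0$, $|\lambda|\ge\lambda_0$. A Neumann series excludes spectrum of $\mathcal L$ there.

Second, $\Lambda$ stays bounded. The eigenvalue problem of (18) has the form

$$\begin{aligned}\Lambda h&=-\mu h''+g''+O(1)h'+o(1)g',\\ (1+\tfrac\lambda2+o(1))g&=-h''+O(\gamma)g''+O(\sqrt\gamma)g'+o(1)h' .\end{aligned} \tag{20}$$

Suppose $\zeta=|\Lambda|^{1/4}\to\infty$ along a subsequence. Use $\zeta X$ as variable and $g/\zeta^2$ as unknown. Because $\gamma\zeta^2=O(|\lambda|^{1/2})\to0$, the rescaled operator differs by $o(1)$, in norm from $H^2$ to $L^2$, from

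$$(h,g)\mapsto\left(\tfrac{\Lambda}{|\Lambda|}h-g'',\;g+h''\right).$$

The symbol has determinant $\Lambda/|\Lambda|+k^4$, of modulus at least $(1+k^8)^{1/2}$. The operator is therefore uniformly invertible, a contradiction.

Third, for bounded $\Lambda$, (20) is a regular perturbation of a first-order system of dimension four. Let $\mathcal M(\Lambda)$ be its monodromy matrix. The zeros of the Evans function $\mathcal E(\Lambda,\xi)=\det(\mathcal M(\Lambda)-e^{2\pi i\xi})$ are the eigenvalues, with algebraic multiplicity [14]. This function converges locally uniformly on $\mathbb C^2$ to that of the cell. Hence $(\Lambda,\xi)\to(0,0)$, and near that point there are exactly two zeros for each $\xi$, by Rouché's theorem.

For every wave in the sequence, the two symmetries give $\mathcal M(0)-1$ a two-dimensional kernel. Thus $\mathcal E$ vanishes to second order at the origin, and $\xi^{-2}\mathcal E(\xi z,\xi)$ is entire and also converges. By (16), its limit has the simple zeros $z=\pm ic$ at $\xi=0$. The two branches are therefore analytic on a fixed disc and converge there to (16). Reality of the equations gives $\Lambda_\pm(-\xi)=\overline{\Lambda_\pm(\xi)}$, so the linear terms are imaginary and the quadratic terms real. It follows that ${\rm Re}\,\Lambda_\pm\le-{\rm const}\,\xi^2$ on a fixed interval, which proves (i) and (ii).

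I turn to the nonlinear estimate (3). The change of variables below is the usual one of modulational stability theory [15,8]. Estimates uniform in the number of periods were obtained in [16] for one neutral mode and perturbations that are also small in $L^1$. Here a space-time $L^2$ estimate suffices. Fix a wave and work in the moving and rotating frame where $B=U$ is stationary. Write $Z\chi=iU\chi_1+U'\chi_2$ for real $\chi_1,\chi_2$. Unlabelled norms are in $L^2_x$, and all constants are independent of $L$.

For $|\xi|\le\xi_0$, with $\xi_0$ small, let $\Pi(\xi)$ be the projection onto the two critical Bloch modes. Define $\chi=\Phi V$ as follows: its Fourier components are the coordinates of the critical part of $V$ in the basis $\Pi(\xi)iU$, $\Pi(\xi)U'$, and they vanish for $|\xi|>\xi_0$. Then $\Phi$ is bounded on $L^2$ and $\chi$ is band-limited. Put

$$w=V-Z\chi,\qquad J=\|w\|_{H^2}+\|\chi_x\|+\|\chi_t\| .$$

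If $V_t=\mathcal LV+\mathcal N$, then on any time interval starting at 0,

$$I:=\sup_t\|V\|_{H^1}+\|J\|_{L^2_t}\lesssim\|V(0)\|_{H^1}+\|\mathcal N\|_{L^1_tL^2_x}+\|\mathcal N\|_{L^2_tL^2_x}. \tag{21}$$

Indeed, the critical coordinates evolve under an analytic $2\times2$ matrix $\Gamma(\xi)$ with $\Gamma(0)=0$. By (ii), $\Gamma(\xi)/\xi$ is uniformly diagonalizable, so $|e^{t\Gamma(\xi)}|\lesssim e^{-{\rm const}\,\xi^2t}$. Duhamel's formula and Parseval's identity bound $\sup_t\|\chi\|$ and the $L^2_tL^2_x$ norms of $\chi_x$ and $\chi_t$.

On the noncritical part of $V$ the semigroup decays exponentially, by (i). The parabolic energy estimate then bounds that part in $L^\infty_tH^1\cap L^2_tH^2$. It differs from $w$ by $O(\|\chi_x\|)$ in $H^2$, because $\Pi(\xi)Z-Z=O(\xi)$. This proves (21). A ring merely selects a subset of the exponents $\xi$, so the constants do not depend on $L$.

Given a solution $B$ close to $U$, define

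$$V[\chi]=e^{-i\chi_1}B(x-\chi_2,t)-U+Z\chi ,$$

and choose $\chi$ so that $\chi=\Phi V[\chi]$. The terms linear in $\chi$ cancel when $B=U$. On a small ball of band-limited functions, the map $\chi\mapsto\Phi V[\chi]$ therefore has $L^2$ Lipschitz constant $O(\|B-U\|_{H^1}+\|\chi\|)$. It has a unique small fixed point, differentiable in $t$ for $t>0$. The norms $\|V\|_{H^1}$ and $\|B-U\|_{H^1}$ are comparable.

The function $e^{-i\chi_1}B(x-\chi_2,t)=U+w$ satisfies the equation for $B$ with the replacements

$$\partial_x\to\nabla=\frac{\partial_x+i\chi_{1,x}}{1-\chi_{2,x}},\qquad\partial_t\to\partial_t+i\chi_{1,t}+\chi_{2,t}\nabla .$$

No undifferentiated $\chi$ appears. The linear terms give $w_t+Z\chi_t=\mathcal L(w+Z\chi)$. The remainder $\mathcal N$ is at least quadratic, and each of its terms contains at most one factor from $w_x,w_{xx},\chi_t$. For small $\|V\|_{H^1}$, the Sobolev inequality and the band limitation give

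$$\|\mathcal N\|\lesssim(\|w\|_{H^1}+\|\chi_x\|)\,J\lesssim\min(\|V\|_{H^1},J)\,J .$$

Thus (21) becomes $I\lesssim\|V(0)\|_{H^1}+I^2$, and a continuity argument in time proves (3). On the line $e^{t\mathcal L}\to0$ strongly in $L^2$, and $\mathcal N\in L^1_tL^2_x$. Duhamel's formula gives $\|V(t)\|\to0$, and the $H^1$ bound makes the convergence uniform.

All constants are locally uniform in $(\nu,\mu)$. Given an admissible $\nu$ and a large $L$, take $\nu_L=2\pi\lfloor\nu L/2\pi\rfloor/L$, and choose $\mu_L\to\frac32$ so that the period divides $L$. For small $r_0$, (3) keeps $|A|$ bounded away from zero. Hence $\nu$ is conserved, which proves (4) and completes the proof of the Theorem.

The constant $1/\sqrt2$ cannot be improved for these waves. Fix $1/\sqrt2<\nu<1$, so that $q>1$, and let $\gamma\to0$, $\epsilon\to\infty$. The waves still exist, since their construction only needs $q$ bounded. Consider the Floquet class $k\in-q+\kappa\mathbb Z$, and the circle of radius $(q^2-1)/2$ around $s_+(-q)$, whose real part is $q^2-1$.

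By (19), every $s_-(k)$ recedes from this circle, uniformly in $k$. Every other $s_+(k)$ either has nonpositive real part or lies at a distance $\gtrsim c_1\kappa\asymp\sqrt\epsilon$. The resolvent of $\mathcal L_0$ is therefore bounded on the circle, which encloses one eigenvalue. That eigenvalue survives the $O(\gamma)$ perturbation, and the wave is unstable.

In summary, a strip above the BFL supports stable defect-free states with nonzero phase gradient at every large system size. The order parameter is positive there in the thermodynamic limit, and it is of order one for large $c_1$. The width $\gamma_0$ has not been computed, and the perturbations considered are small in $H^1$, so extensive noise is not covered. The Theorem does not address the lifetime of chaotic states, nor the vanishing of $\nu_M$ at the transition to defect turbulence.

## REFERENCES

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

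[2] A. Torcini, Phys. Rev. Lett. **77**, 1047 (1996); A. Torcini, H. Frauenkron and P. Grassberger, Phys. Rev. E **55**, 5073 (1997).

[3] R. Montagne, E. Hernández-García and M. San Miguel, Phys. Rev. Lett. **77**, 267 (1996).

[4] L. Brusch, A. Torcini and M. Bär, Physica D **174**, 152 (2003), arXiv:nlin/0110040.

[5] Y. Lan, N. Garnier and P. Cvitanović, arXiv:nlin/0208001.

[6] G. van Baalen, Commun. Math. Phys. **247**, 613 (2004).

[7] G. Schneider, Commun. Math. Phys. **178**, 679 (1996).

[8] B. Barker, M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, Physica D **258**, 11 (2013), arXiv:1203.3795.

[9] U. Frisch, Z. S. She and O. Thual, J. Fluid Mech. **168**, 221 (1986); A. A. Nepomnyashchii, Fluid Dyn. **9**, 354 (1974).

[10] B. Barker, J. Differential Equations **257**, 2950 (2014).

[11] *Diffusive stability and dispersive stability inversion of periodic waves in the generalized Kuramoto-Sivashinsky equation*, arXiv:2612.49336.

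[12] P. Zgliczyński and K. Mischaikow, Found. Comput. Math. **1**, 255 (2001).

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), §19.42.

[14] R. A. Gardner, J. Math. Pures Appl. **72**, 415 (1993).

[15] A. Doelman, B. Sandstede, A. Scheel and G. Schneider, Mem. Amer. Math. Soc. **199**, no. 934 (2009); M. A. Johnson and K. Zumbrun, arXiv:1004.0909.

[16] M. A. Johnson and W. R. Perkins, arXiv:2009.12440.

## TABLES

TABLE I. The matrices $S^0$, evaluated exactly at $b_1=2.26$, $b_2=-0.489$, $b_3=0.049$ and $b_n=0$ for $n\ge4$.

| case | first row | second row | third row |
|---|---|---|---|
| $\xi=\frac12$, even | −1.4425, −2.6565, 1.1 | 1.3745, 1.614, −5.65 | −0.269, 3.39, 29.6875 |
| $\xi=\frac12$, odd | 0.8175, −4.1235, 1.345 | 0.8855, 1.761, −5.65 | −0.22, 3.39, 29.6875 |
| $\xi=0$, even | −0.011, −4.618, 1.467 | 2.211, 10, −6.78 | −0.489, 4.52, 67.5 |
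| $\xi=0$, odd | −0.989, −4.422, 1.467 | 2.309, 10, −6.78 | −0.489, 4.52, 67.5 |

TABLE II. Bounds, rounded outwards, for the trace $t_1$, the sum $t_2$ of the principal $2\times2$ minors, and the determinant $t_3$ of $S$.

| case | $t_1$ | $t_2$ | $t_3$ |
|---|---|---|---|
| $\xi=\frac12$, even | [29, 31] | [23, 29] | [7.5, 19] |
| $\xi=\frac12$, odd | [31, 34] | [97, 106] | [158, 175] |
| $\xi=0$, even | [75, 79] | [690, 740] | [650, 720] |
| $\xi=0$, odd | [75, 79] | [620, 660] | 0 |
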